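\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{slashed}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ah}{\widehat{\mathrm{A}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large\textbf{The Atiyah--Patodi--Singer Theorem for Arbitrary Domain Walls}}
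\vspace{0.4cm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a Dirac type operator on a closed even-dimensional manifold when all its coefficients, the metric included, may jump across a hypersurface, and the spinors are matched by any elliptic transfer matrix. We prove that the index equals the bulk integral of the Pontryagin density minus one half of the relative spectral asymmetry of two self-adjoint operators on the wall. There is no correction term and no restriction on the dimension or the geometry. The two operators are read off from the bulk propagator and reduce to the induced Dirac operators for a product collar. For gauge fields and brane-world metrics we show that they can be replaced by differential operators. For smooth metrics we find the exact condition under which the induced Dirac operators already suffice.
\end{abstract}

\section{Introduction}\label{sec:intro}
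Atiyah, Patodi and Singer (APS) \cite{APS1} wrote the index of a Dirac operator on a manifold with a product collar as a sum of two terms. One is the integral of the Pontryagin density $P$, known in field theory as the chiral anomaly. The other is the $\eta$-invariant of a boundary operator, which governs the parity anomaly \cite{ADM}. Domain walls give a version of this balance in which the spinors obey local conditions.

Vassilevich \cite{V} let a gauge field jump across a totally geodesic hypersurface $\Sigma$ in a flat four-manifold $\MM$ and found
\begin{equation}\label{old}
\Index(\slashed D)=\int_{\MM\setminus\Sigma}P-\tfrac12\tilde\eta(\DD^+,\DD^-).
\end{equation}
Here $\DD^\pm$ are the Dirac operators induced on the two sides of $\Sigma$, and $\tilde\eta$ is the difference of their $\eta$-invariants with the integer jumps removed. Ivanov and Vassilevich \cite{IV} proved (\ref{old}) for a smooth metric in dimension $n$ in three cases: the extrinsic curvature vanishes; $n\le4$; or $n=6$ and the trace of the tangential field strength is continuous. Otherwise they obtained an extra surface integral. Ivanov \cite{I} allowed the Levi-Civita connection to jump too, and collected all surface terms into one Chern--Simons expression. That expression is not defined through a spectrum, and \cite{I} ends with two questions. Of which operator is it a spectral function? What is the exact criterion for (\ref{old})? The papers \cite{V,IV} also raise the problem of including axial vector fields, non-smooth metrics and general transfer matrices.

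A local surface term likewise enters the APS theorem when the collar is not a product \cite{Gilkey,Grubb}. It is still present in recent work such as \cite{Aoki}, which follows \cite{Fukaya} in modelling the wall by a jump of the mass.

Here we answer the two questions and treat the three extensions together. To each side of the wall we attach a self-adjoint pseudodifferential operator $\WW^\pm$, by one formula valid in all dimensions. With $\WW^\pm$ in place of $\DD^\pm$, equation (\ref{old}) holds for every Dirac type operator and every elliptic transfer matrix. The main step is an exact identity: the integral of $P$ over a slice parallel to the wall is $-\frac12$ times the derivative of the $\eta$-invariant of $\WW$.

Several ingredients come from earlier work. The link between $\eta$ and a current built from the propagator is the vacuum charge idea of \cite{Lott}; see also \cite{BS}. Index formulas in terms of residues of logarithms are found in \cite{MN,Scott}. The deformation to a product collar is the one used in \cite{IV}.

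Section \ref{sec:def} contains the definitions and results. The main theorem is proved for product collars in section \ref{sec:prod} and in general in section \ref{sec:lift}. Section \ref{sec:gauge} deals with gauge fields and section \ref{sec:axial} with an axial vector field. Section \ref{sec:disc} comments on the scope of the results.

\section{Definitions and statement of the results}\label{sec:def}
Let $\MM$ be a closed manifold of dimension $n=2m$ and $\Sigma$ a closed two-sided hypersurface. Cutting along $\Sigma$ gives a compact manifold $X$ whose boundary consists of two copies of $\Sigma$, labelled $+$ and $-$. On $X$ we fix a Riemannian metric, a hermitian bundle $V=V_R\oplus V_L$ with grading $\gamma_*$, and an odd, formally self-adjoint operator $\slashed D$ of Dirac type. Thus $\slashed D$ is a first order differential operator and $\slashed D^2$ has principal symbol $|\xi|^2$. Its zeroth order part is arbitrary. All data are smooth up to the boundary of $X$, and no relation between the two sides is assumed. We write $D$ for the block of $\slashed D$ from $V_R$ to $V_L$. The density $P$ is the constant term in the interior small-$t$ expansion of $\tr\gamma_*e^{-t\slashed D^2}(x,x)$.

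Let $s$ be the signed distance to $\Sigma$. Treat spinors as half-densities, trivialize $V_R$ unitarily along normal geodesics, and identify $V_L$ with $V_R$ by Clifford multiplication with the normal. Then $D-\partial_s$ is tangential and has a hermitian principal symbol. Its anti-hermitian part is an endomorphism, which we remove by a unitary gauge transformation equal to $1$ at $s=0$. This gives
\begin{equation}\label{normal}
D=\partial_s+\DD^\pm(s),\qquad \pm s\ge0 ,
\end{equation}
where $\DD^\pm(s)$ are self-adjoint Dirac type operators on the bundles $E^\pm=V_R|_{s=\pm0}$ over $\Sigma$. Put $\DD^\pm=\DD^\pm(0)$ and denote their principal symbols by $a^\pm(x,\xi)$. In the setting of \cite{IV} these are the operators appearing in (\ref{old}); the half-densities absorb the mean curvature.

Right-handed spinors are matched by an invertible bundle map $T:E^-\to E^+$,
\begin{equation}\label{match}
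\psi^+=T\psi^- ,
\end{equation}
and left-handed ones by the adjoint condition. We identify $E^-$ with $E^+=:E$ by the unitary factor in the polar decomposition of $T$, so that $T$ becomes positive. For an invertible hermitian matrix $b$, let $E_>(b)$ and $E_<(b)$ be its positive and negative spectral subspaces. We call (\ref{match}) \emph{elliptic} if it satisfies the Lopatinski--Shapiro condition
\begin{equation}\label{ell}
E=T\,E_<(a^-)\oplus E_>(a^+)\qquad\text{for all }\xi\ne0 .
\end{equation}
This is automatic if $a^+=a^-$. Under (\ref{ell}), $D$ is a Fredholm operator from the $H^1$ sections obeying (\ref{match}) to $L^2$ \cite{BB}. Its index is denoted by $\Index(\slashed D)$.

Let $\Psi^k$ be the classical pseudodifferential operators of order $k$ on $E$. We write $B\equiv B'$ if $B-B'$ is smoothing. The noncommutative residue is normalized by $\res B=\mathrm{Res}_{z=0}\Tr(BQ^{-z})$, with $Q$ positive, elliptic and of order one. It is a trace, it vanishes on smoothing operators, and $\res B^*=\overline{\res B}$. Moreover
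\begin{equation}\label{resfam}
\mathrm{Res}_{z=0}\Tr B(z)=\res B(0)
\end{equation}
for every holomorphic family $B(z)$ of order $-z$, the pole being at most simple \cite{Wodzicki,PS}.

For a smooth path $B_u$, $0\le u\le 1$, of self-adjoint elliptic operators in $\Psi^1$, the \emph{relative spectral asymmetry} is
\begin{equation}\label{rsa}
\tilde\eta(B_1,B_0)=-\int_0^1\res\bigl(\partial_uB_u\,|B_u|^{-1}\bigr)\,du ,
\end{equation}
where the inverse means a parametrix. For differential operators the residue is $2/\sqrt\pi$ times the heat coefficient $a_{n-2}(\partial_uB_u,B_u^2)$, so (\ref{rsa}) is the definition of \cite{IV}. Put $\bar\eta(B)=\frac12(\eta(0,B)+\dim\ker B)$. We use the standard variation formula \cite{APS3,CDP} in the following form. Suppose $-c<0$ is not an eigenvalue of $B_u$ for $u$ in some interval, and let $\nu(u)$ count the eigenvalues in $[-c,0)$. Then $\bar\eta(B_u)+\nu(u)$ is smooth there, and
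\begin{equation}\label{var}
\partial_u\bigl(\bar\eta(B_u)+\nu(u)\bigr)=-\tfrac12\res\bigl(\partial_uB_u\,|B_u|^{-1}\bigr).
\end{equation}
Hence $\frac12\tilde\eta(B_1,B_0)$ differs from $\bar\eta(B_1)-\bar\eta(B_0)$ by an integer, and $\tilde\eta$ is invariant under homotopies with fixed ends.

When the principal symbol jumps, the homotopy class of the path must be specified. A path with principal symbols $b_u$, $b_0=a^-$, $b_1=a^+$, is \emph{admissible} if
\begin{equation}\label{adm}
E=T^{1-u}E_<(b_u)\oplus E_>(a^+)\qquad\text{for all $u$ and all }\xi\neq0 .
\end{equation}
Admissible paths exist, and for $T=1$ the straight segment is one (Lemma \ref{lem:adm}).

We now define the wall operators. Let $\DD(s)$ be a smooth family of self-adjoint Dirac type operators on $\Sigma$. Modify it away from the values of $s$ under study so that it becomes periodic. On $S^1\times\Sigma$ put
\[
D=\partial_s+\DD(s),\qquad L_1=D^*D,\qquad L_2=DD^*,\qquad G(z)=L_1^{-1-z/2}D^* ,
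\]
where complex powers are zero on the kernel. Thus $G(0)$ is the propagator. If an operator $H$ has Schwartz kernel $H(x,s;y,s')$, let $H|_s$ be the operator on $\Sigma$ with kernel $H(x,s;y,s)$. Set
\begin{equation}\label{J}
J(z)=c(z)\,G(z)|_s,\qquad c(z)=\frac{2\sqrt\pi\,\Gamma(1+\frac z2)}{\Gamma(\frac{1+z}2)},\qquad F=J(0),\qquad S=-J'(0),
\end{equation}
by analytic continuation from $\mathrm{Re}\,z>0$. For a constant family one finds $F\equiv\sgn\DD$ and $S\equiv F\log|\DD|$, so $\DD$ can be recovered from $F$ and $S$. In general $F^2\equiv1$, but $F$ and $S$ are not self-adjoint. We correct this by setting
\begin{equation}\label{hat}
R\equiv(F^*F)^{1/4},\qquad \hat F\equiv RFR^{-1},\qquad \hat S\equiv RSR^{-1},\qquad
\Lambda\equiv\tfrac14\{\hat F,\hat S+\hat S^*\},
\end{equation}
with $\{\cdot,\cdot\}$ the anticommutator, and we define the \emph{wall operator}
\begin{equation}\label{W}
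\WW(s)=e^{\Lambda/2}\,\hat F\,e^{\Lambda/2}.
\end{equation}
Lemmas \ref{lem:J} and \ref{lem:W} justify these steps. They show that $\WW(s)\in\Psi^1$ is self-adjoint and has the same principal symbol as $\DD(s)$. Modulo smoothing operators, which do not affect $\tilde\eta$, it depends only on the Taylor series of the family at $s$, and $\WW\equiv\DD$ for a constant family. So the one-sided families in (\ref{normal}), extended smoothly across $s=0$, determine two operators $\WW^\pm=\WW^\pm(0)$.

\begin{theorem}\label{main}
For every Dirac type operator $\slashed D$ as above and every elliptic matching condition (\ref{match}),
\begin{equation}\label{new}
\Index(\slashed D)=\int_{\MM\setminus\Sigma}P-\tfrac12\tilde\eta(\WW^+,\WW^-),
\end{equation}
where $\tilde\eta$ is computed along any admissible path.
\end{theorem}

In particular, the Chern--Simons expression of \cite{I} equals $\tilde\eta(\WW^+,\WW^-)$. The same operator also removes the local boundary term from the APS theorem.

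\begin{corollary}\label{cor}
Let $D$ be of Dirac type on a compact even-dimensional manifold $X$ with boundary, with no product assumption. Let $\WW$ be the wall operator of the boundary, $s$ being the inward distance. If the boundary values are required to lie in the negative spectral subspace of $\WW$, then $\ind D=\int_XP-\bar\eta(\WW)$.
\end{corollary}

In general $\WW^\pm$ cannot be traded for first order differential operators built polynomially from the fields, see section \ref{sec:axial}. They can in the \emph{gauge setting} of \cite{IV,I}. There $\MM$ is oriented, the metric is continuous, $T=1$, $V$ is a Clifford module graded by the volume element, and $\slashed D=\ii\gamma^\mu\nabla_\mu$ for a unitary Clifford connection that is smooth on each side. Let $U=T\MM|_\Sigma=T\Sigma\oplus\mathbb R$, and let $\nabla^0$ be the sum of the Levi-Civita connection of $\Sigma$ and the trivial connection. The two limits of the Levi-Civita connection of $\MM$ on $U$ are $\nabla^0+\kappa^\pm$. Here $\kappa^\pm$ is off-diagonal, and its entries are the one-forms $K^\pm_A=K^\pm_{Ab}dx^b$ of the extrinsic curvature in an orthonormal frame of $\Sigma$. A \emph{tensor twist} of $\DD^\pm$ is $\DD^\pm$ coupled to a tensor product of exterior powers of $U_{\mathbb C}$, where each factor carries a connection $\nabla^0+t\kappa^\pm$ with its own real constant $t$.

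\begin{theorem}\label{diff}
There is a finite list of signs $\epsilon_j$ and tensor twists $\DD_j^\pm$, depending only on $n$, such that in the gauge setting (\ref{new}) holds with $\WW^\pm$ replaced by the Dirac operators $\bigoplus_j\epsilon_j\DD_j^\pm$. For $n\le6$ one can take
\begin{equation}\label{six}
\DD^\pm\oplus\DD^\pm[0]\oplus\bigl(-\DD^\pm[1/\sqrt{24}\,]\bigr),
\end{equation}
where $\DD^\pm[t]$ is $\DD^\pm$ coupled to $(U_{\mathbb C},\nabla^0+t\kappa^\pm)$.
\end{theorem}

\begin{theorem}\label{crit}
In the gauge setting, let the metric be smooth, and fix $V$ and the limit of the connection from the side $-$. Then (\ref{old}) holds for all jumps of the connection if and only if the Pontryagin forms satisfy
\begin{equation}\label{pont}
p_j(\MM)|_\Sigma=p_j(\Sigma)\qquad\text{for all }j .
\end{equation}
If (\ref{pont}) fails, some $U(1)$ jump violates (\ref{old}). For $n=6$ and $n=8$, condition (\ref{pont}) reads $d(K_A\wedge d^\nabla K_A)=0$. For every even $n\ge6$ it fails for some metric on the $n$-torus.
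\end{theorem}

\section{Walls with a product collar}\label{sec:prod}
In this section $\DD^\pm(s)$ do not depend on $s$ near the wall, so that $\WW^\pm\equiv\DD^\pm$. The first two lemmas do not use this assumption.

\begin{lemma}\label{lem:adm}
Under (\ref{ell}), any two self-adjoint operators in $\Psi^1$ with principal symbols $a^-$ and $a^+$ are joined by an admissible path. If $T=1$, the straight segment is admissible.
\end{lemma}

\begin{proof}
Write $a^\pm=r_\pm f_\pm$ with scalars $r_\pm>0$ and hermitian involutions $f_\pm$. By (\ref{ell}), $TE_<(a^-)$ is the graph of a linear map $\Phi:E_<(a^+)\to E_>(a^+)$. Let $\pi_u$ be the orthogonal projection onto $T^{u-1}\mathrm{graph}((1-u)\Phi)$. The symbols $((1-u)r_-+ur_+)(1-2\pi_u)$ join $a^-$ to $a^+$ and satisfy (\ref{adm}). Quantize them self-adjointly and adjust the ends by linearly interpolated operators of order zero.

Let $T=1$ and $b=\alpha f_++\beta f_-$ with $\alpha,\beta\ge0$ not both zero. Then $b^2$ commutes with $f_\pm$. Suppose $E_>(a^+)$ meets the nonpositive spectral subspace of $b$ nontrivially. The intersection is invariant under $b^2$, so it contains $v\ne0$ with $bv=-\lambda v$, $\lambda\ge0$. Then $\beta f_-v=-(\lambda+\alpha)v$, which forces $f_-v=-v$ and contradicts (\ref{ell}). Replacing $\xi$ by $-\xi$ shows that $E_<(a^+)$ meets the nonnegative subspace of $b$ only in $0$. Counting dimensions, $b$ is invertible and (\ref{adm}) holds.
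\end{proof}

Let $\Pi(B)\in\Psi^0$ be the spectral projection of $B$ onto its negative eigenvalues.

\begin{lemma}\label{lem:rel}
For an admissible path $B_u$,
\[
\ind\bigl(\Pi(B_1)T:\ran\Pi(B_0)\to\ran\Pi(B_1)\bigr)=\bar\eta(B_1)-\bar\eta(B_0)-\tfrac12\tilde\eta(B_1,B_0).
\]
\end{lemma}

\begin{proof}
By (\ref{adm}), the principal symbol of $\Pi(B_1)T^{1-u}$ maps $E_<(b_u)$ isomorphically onto $E_<(b_1)$. So this operator is Fredholm from $\ran\Pi(B_u)$ to $\ran\Pi(B_1)$. Call its index $i(u)$; clearly $i(1)=0$. On an interval as in (\ref{var}), the spectral projection of $B_u$ onto $(-\infty,-c)$ is norm continuous, so $i(u)-\nu(u)$ is constant. Hence $i(u)+\bar\eta(B_u)$ is smooth on $[0,1]$, with derivative given by the right hand side of (\ref{var}). Now integrate.
\end{proof}

We need two known results. Let $D=\partial_t+\DD$ near $\partial X$, where $t$ is the inward distance and $\DD$, with principal symbol $a$, is independent of $t$. Let $\BB$ be the range of an orthogonal projection in $\Psi^0$ with principal symbol $\pi$. Assume that the orthogonal projection of $\ran\pi$ to $E_<(a)$ is an isomorphism. Then the index of $D$ on sections with boundary values in $\BB$ is
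\begin{equation}\label{APS}
\ind(D,\BB)=\int_XP-\bar\eta(\DD)+\ind\bigl(\Pi(\DD):\BB\to\ran\Pi(\DD)\bigr).
\end{equation}
For $\BB=\ran\Pi(\DD)$ this is \cite[Theorem 3.10]{APS1}. The last term is the Agranovich--Dynin formula for a change of boundary condition \cite[sections 7 and 8]{BB}.

Apply (\ref{APS}) to $\BB=\{(Tv,v)\}$. On the side $-$ the inward distance is $-s$, so the boundary operator is $\DD^+\oplus(-\DD^-)$, and the assumption on $\BB$ is (\ref{ell}). With $h=\dim\ker\DD^-$ we have
\[
\bar\eta\bigl(\DD^+\oplus(-\DD^-)\bigr)=\bar\eta(\DD^+)-\bar\eta(\DD^-)+h .
\]
The last operator in (\ref{APS}) is $v\mapsto(\Pi(\DD^+)Tv,\Pi(-\DD^-)v)$. It is triangular with respect to the splitting of $v$ into nonpositive and positive modes of $\DD^-$. Its index is therefore $h$ plus the index of $\Pi(\DD^+)T$ from $\ran\Pi(\DD^-)$ to $\ran\Pi(\DD^+)$. The two terms $h$ cancel, and Lemma \ref{lem:rel} gives
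\begin{equation}\label{prodcase}
\Index(\slashed D)=\int_{\MM\setminus\Sigma}P-\tfrac12\tilde\eta(\DD^+,\DD^-)
\end{equation}
along any admissible path. This is Theorem \ref{main} for a product collar.

\section{Removing the product assumption}\label{sec:lift}
We first work on $S^1\times\Sigma$ with a family $\DD(s)$ whose principal symbol is $a$. A dot denotes $\partial_s$, and $\tau$ is dual to $s$. Put
\[
p(s)=\int_\Sigma P(\cdot,s),\qquad \delta B=\dot B+[\DD(s),B],\qquad Q=(1+\DD(s)^2)^{1/2}.
\]
By Seeley's theorem \cite{Seeley67}, $L_j^{-z/2}$ is a holomorphic family of order $-z$ with a locally determined symbol. Its kernel on the diagonal continues regularly to $z=0$. The value there is the constant heat coefficient of $L_j$ minus the diagonal kernel of the projection $\Pi_j$ onto $\ker L_j$.

\begin{lemma}\label{lem:restr}
Let $H(z)$ be a holomorphic family of order $-1-z$ on $S^1\times\Sigma$ whose principal symbol is odd in $\tau$ at $\xi=0$. Then $H(z)|_s$ continues to $\mathrm{Re}\,z>-1$ as a holomorphic family of order $-z$, smooth in $s$. If $h$ is a full local symbol of $H(z)$, a local symbol of $H(z)|_s$ is
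\begin{equation}\label{restr}
\frac1{2\pi}\int_0^\infty\bigl[h(x,s,\xi,\tau)+h(x,s,\xi,-\tau)\bigr]\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $\mathrm{Re}\,z>0$ the symbol is integrable in $\tau$, and (\ref{restr}) follows by setting $s'=s$ in the oscillatory integral for the kernel. By the hypothesis and the mean value theorem in $\xi$, the bracket is $O(\langle\xi\rangle\langle\xi,\tau\rangle^{-2-\mathrm{Re}\,z})$. Its $\xi$-derivatives of order $k\ge1$ are $O(\langle\xi,\tau\rangle^{-1-k-\mathrm{Re}\,z})$. The same bounds hold after differentiation in $x$ and $s$, locally uniformly in $z$. So (\ref{restr}) is holomorphic for $\mathrm{Re}\,z>-1$ and is a symbol of order $-\mathrm{Re}\,z$. For $|\xi|\ge1$, a component of $h$ homogeneous of degree $-1-j-z$ integrates to one of degree $-j-z$, and the remainders gain one order in the same way.
\end{proof}

\begin{lemma}\label{lem:J}
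\emph{(i)} For $\mathrm{Re}\,z>-1$, $J(z)$ is a holomorphic family of order $-z$ with principal symbol $a|\xi|^{-1-z}$. Modulo smoothing operators it depends only on the Taylor series of $\DD$ at $s$. For a constant family, $J(z)\equiv\DD|\DD|^{-1-z}$.

\emph{(ii)} $F^2\equiv1$ and $\delta F\equiv0$.

\emph{(iii)} $\delta S\in\Psi^0$ and $\res\delta S=2p(s)$.
\end{lemma}

\begin{proof}
The principal symbol of $G(z)$ is $(a-\ii\tau)(\tau^2+|\xi|^2)^{-1-z/2}$, so Lemma \ref{lem:restr} applies. The first two claims of (i) follow from (\ref{restr}), the locality of Seeley's symbols, and
\[
\frac1{2\pi}\int_{\mathbb R}(\tau^2+\lambda^2)^{-1-z/2}d\tau=\frac{|\lambda|^{-1-z}}{c(z)} .
\]
For a constant family, $G(z)|_s$ is a Riemann sum in $\tau$ for the integral of $\frac1{2\pi}\DD(\tau^2+\DD^2)^{-1-z/2}$. By Poisson summation the sum and the integral differ by an exponentially decreasing function of $\DD$, which is smoothing.

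The operator $G(0)$ is a parametrix of $D$. Apply it to a section $v$ concentrated on the slice $s$, and let $Cv$ be the limit of the result from the side $s'>s$. By the theorem of Calder\'on and Seeley, $C\in\Psi^0$ and $C^2\equiv C$, see \cite{Seeley66} and \cite[Theorem 20.1.3]{Hormander}. If $g$ is the full symbol of $G(0)$, the symbol of $C$ is
\[
\lim_{\varepsilon\downarrow0}\frac1{2\pi}\int e^{\ii\varepsilon\tau}g(x,s+\varepsilon,\xi,\tau)\,d\tau .
\]
For fixed $\xi$ we have $g=(1+\ii\tau)^{-1}+O(\tau^{-2})$. The integrable remainder contributes equally to this limit and to (\ref{restr}). The first term contributes $1$ to the limit and $\frac12$ to (\ref{restr}). Since $c(0)=2$, we get $F=2C-1$, and hence $F^2\equiv1$.

Next put $H(z)=L_1^{-z/2}-L_2^{-z/2}$. Since $L_2-L_1=2\dot\DD$, this family has order $-1-z$ and principal symbol $z\,\dot a\,(\tau^2+|\xi|^2)^{-1-z/2}$, which vanishes at $\xi=0$. So Lemma \ref{lem:restr} applies again. We have $G(z)D=L_1^{-z/2}$ and $DG(z)=L_2^{-z/2}$, that is, $[D,G(z)]=-H(z)$. The kernel of $[\partial_s,G]$ is $(\partial_s+\partial_{s'})G$. Restricting to $s'=s$ for large $\mathrm{Re}\,z$ and continuing analytically, we obtain
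\begin{equation}\label{deltaJ}
\delta J(z)=-c(z)\,H(z)|_s .
\end{equation}
The operator $H(0)=\Pi_2-\Pi_1$ is smoothing, so $\delta F\equiv0$. For the same reason we can write $H(z)|_s=H(0)|_s+zM(z)$ with a holomorphic family $M(z)$ of order $-z$. Differentiating (\ref{deltaJ}) at $z=0$ gives $\delta S\equiv2M(0)$.

For large $\mathrm{Re}\,z$, $\Tr H(z)|_s$ is the integral over the slice of the trace of the diagonal kernel of $H(z)$. By Seeley's theorem its continuation to $z=0$ equals $p(s)+\Tr H(0)|_s$. So $z\Tr M(z)$ takes the value $p(s)$ at $z=0$, and (\ref{resfam}) gives $\res M(0)=p(s)$.
\end{proof}

\begin{lemma}\label{lem:W}
The operators $\hat F$ and $\Lambda$ in (\ref{hat}) can be chosen self-adjoint and smooth in $s$. They satisfy $\hat F^2\equiv1$, $[\hat F,\Lambda]\equiv0$ and $\Lambda-\log Q\in\Psi^{-1}$. The operator $\WW$ belongs to $\Psi^1$, is self-adjoint and has principal symbol $a$. Moreover $\WW\equiv\hat Fe^\Lambda$ and $|\WW|\equiv e^\Lambda$. Modulo smoothing operators, $\WW$ depends only on the Taylor series of $\DD$ at $s$, and $\WW\equiv\DD$ for a constant family.
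\end{lemma}

\begin{proof}
The principal symbol of $F$ is a hermitian involution, so $F^*F\in1+\Psi^{-1}$. The binomial series, summed asymptotically, defines a self-adjoint $R\in1+\Psi^{-1}$. From $F^2\equiv1$ we get $F(F^*F)F\equiv FF^*\equiv(F^*F)^{-1}$. Therefore $FR\equiv R^{-1}F$, and also $F^*\equiv R^4F$. It follows that
\[
\hat F\equiv R^2F,\qquad \hat F^*\equiv R^4FR^2\equiv R^2F .
\]
So $\hat F$ may be taken self-adjoint, and $\hat F^2\equiv1$.

The family $J(z)Q^z$ lies in $\Psi^0$ and its principal symbol does not depend on $z$. Differentiating at $z=0$ gives $S-F\log Q\in\Psi^{-1}$. Since $Q$ has a scalar principal symbol, $[\Psi^k,\log Q]\subset\Psi^{k-1}$. Hence
\begin{equation}\label{L0}
\Lambda_0:=\tfrac12\{\hat F,\hat S\}\in\log Q+\Psi^{-1},\qquad[\hat F,\Lambda_0]\equiv0 .
\end{equation}
Both properties pass to $\Lambda=\frac12(\Lambda_0+\Lambda_0^*)$.

Write $\Lambda=\log Q+Z$. Then $e^{t\Lambda}=Q^tY(t)$, where $\partial_tY=Q^{-t}ZQ^t\,Y$ and $Y(0)=1$. The Dyson series for $Y$ converges in norm on every Sobolev space. Its $k$-th term lies in $\Psi^{-k}$, and the tail starting with that term gains $k$ derivatives. So $Y(t)\in1+\Psi^{-1}$, and $e^{t\Lambda}$ is classical of order $t$ with principal symbol $|\xi|^t$. By Duhamel's formula, $[\hat F,e^{t\Lambda}]\equiv0$, and a smoothing change of $\Lambda$ changes $e^{t\Lambda}$ by a smoothing operator. Thus $\WW\equiv\hat Fe^\Lambda$ and $\WW^2\equiv e^{2\Lambda}$, which gives $|\WW|\equiv e^\Lambda$. The last assertions follow from Lemma \ref{lem:J}(i).
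\end{proof}

The next statement is the core of the argument. No adiabatic limit is taken in it.

\begin{proposition}\label{key}
For every $s$ we have $p(s)=\frac12\res\bigl(\dot\WW\,|\WW|^{-1}\bigr)$. Consequently, along the path $s\mapsto\WW(s)$,
\begin{equation}\label{slab}
\int_{[s_0,s_1]\times\Sigma}P=-\tfrac12\tilde\eta\bigl(\WW(s_1),\WW(s_0)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We compute modulo smoothing operators. Put $\hat\DD=R\DD R^{-1}-\dot RR^{-1}$ and $\hat\delta B=\dot B+[\hat\DD,B]$. This is a derivation, and $\hat\delta(RBR^{-1})\equiv R(\delta B)R^{-1}$. By Lemma \ref{lem:J}, $\hat\delta\hat F\equiv0$ and $\res\hat\delta\hat S=2p$. Hence $\hat\delta\Lambda_0\equiv\frac12\{\hat F,\hat\delta\hat S\}$, and the trace property together with $\hat F^2\equiv1$ gives
\begin{equation}\label{k1}
\res(\hat F\,\hat\delta\Lambda_0)=2p .
\end{equation}
By (\ref{L0}), $\Lambda_0=\Lambda+\ii\Omega$ with a self-adjoint $\Omega\in\Psi^{-1}$. The residue vanishes on commutators, so
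\begin{equation}\label{k2}
\res(\hat F\,\hat\delta\Omega)=\res\hat\delta(\hat F\Omega)=\partial_s\res(\hat F\Omega).
\end{equation}
This number is real, because $\hat F$ and $\Omega$ are self-adjoint.

The operator $\hat\delta\Lambda$ is classical, and Duhamel's formula yields
\[
(\hat\delta\WW)\,|\WW|^{-1}\equiv\hat F\int_0^1e^{t\Lambda}(\hat\delta\Lambda)\,e^{-t\Lambda}dt .
\]
Since $\hat F$ commutes with $e^{t\Lambda}$, the residue of the right hand side is $\res(\hat F\hat\delta\Lambda)$. On the left hand side, $\res([\hat\DD,\WW]|\WW|^{-1})=\res(\hat\DD[\WW,|\WW|^{-1}])=0$. With (\ref{k1}) and (\ref{k2}) we arrive at
\[
\res\bigl(\dot\WW\,|\WW|^{-1}\bigr)=2p-\ii\,\partial_s\res(\hat F\Omega).
\]
The left hand side is real, as are $p$ and (\ref{k2}). Taking real parts proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon>0$ so small that all convex combinations of the principal symbols of $\DD^+(s)$, $0\le s\le\varepsilon$, are invertible, and likewise on the side $-$. The self-adjoint operators with such symbols form a convex set for each side. Within either set $\tilde\eta$ is independent of the path, and hence additive.

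Choose a smooth odd map $\rho$ of $[-\varepsilon,\varepsilon]$ into itself that is nondecreasing, vanishes near $0$ and equals $s$ near $\pm\varepsilon$. Let $D_t$ be obtained from $D$ by replacing $\DD^\pm(s)$ with $\DD^\pm((1-t)s+t\rho(s))$ in the collar. These operators are of Dirac type and have the same symbols on the wall. They form a norm continuous Fredholm family on the fixed domain given by (\ref{match}), so they all have the same index. Let $P_1$ be the density of $D_1$.

The wall operators of $D$ and $D_1$ agree at $s=\pm\varepsilon$. At $s=\pm0$ they are $\WW^\pm$ and $\DD^\pm$ respectively. Applying (\ref{slab}) to both operators and subtracting gives
\begin{equation}\label{diffP}
\int_{0<s<\varepsilon}(P_1-P)=-\tfrac12\tilde\eta(\WW^+,\DD^+),\qquad
\int_{-\varepsilon<s<0}(P_1-P)=-\tfrac12\tilde\eta(\DD^-,\WW^-).
\end{equation}
Let $B_u$ be an admissible path from $\WW^-$ to $\WW^+$. The family
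\[
B_u+v\bigl[(1-u)(\DD^--\WW^-)+u(\DD^+-\WW^+)\bigr],\qquad0\le v\le1,
\]
has principal symbols independent of $v$. At $v=1$ it is an admissible path from $\DD^-$ to $\DD^+$. Homotopy invariance gives
\[
\tilde\eta(\WW^+,\WW^-)=\tilde\eta(\WW^+,\DD^+)+\tilde\eta(\DD^+,\DD^-)+\tilde\eta(\DD^-,\WW^-).
\]
Now (\ref{prodcase}) for $D_1$ and (\ref{diffP}) imply (\ref{new}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Deform $D$ to $D_1$ as above, keeping $\BB=\ran\Pi(\WW)$ fixed. Apply (\ref{APS}), and then Lemma \ref{lem:rel} with $T=1$ to the segment from $\WW$ to $\DD$. The index is $\int_XP_1-\bar\eta(\WW)-\frac12\tilde\eta(\DD,\WW)$. By the first equation of (\ref{diffP}) this equals $\int_XP-\bar\eta(\WW)$.
\end{proof}

\section{Gauge fields and brane-world metrics}\label{sec:gauge}
In the gauge setting the local index theorem \cite{BGV} gives $P=\Ah\wedge\ch(\FF)$, where $\ch(\FF)$ is the relative Chern character form of $V$. On $\CC=[0,1]\times\Sigma$, with coordinate $u$, let $\bar\FF$ be the curvature of the linear interpolation between the two limits of the gauge connection. Put $\bar\kappa=(1-u)\kappa^-+u\kappa^+$. By Stokes' theorem, the integral of a characteristic form over $\CC$ depends only on the connections at the two ends. In this notation, Theorems 2 and 1 of \cite{I} state that
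\begin{align}
\Index(\slashed D)-\int_{\MM\setminus\Sigma}P&=\int_\CC\Ah(\nabla^0+\bar\kappa)\wedge\ch(\bar\FF),\label{cyl1}\\
-\tfrac12\tilde\eta(\DD^+,\DD^-)&=\int_\CC\Ah(\nabla^0)\wedge\ch(\bar\FF).\label{cyl2}
\end{align}
Equation (\ref{cyl2}) is also the case of (\ref{slab}) in which only the gauge connection varies and is constant near the ends. It therefore applies to every tensor twist, with $\ch(\bar\FF)$ multiplied by the Chern character form of the twisting connection.

\begin{proof}[Proof of Theorem \ref{diff}]
All identities below are taken in form degrees $\le n$. The Adams operations $\psi^l$ are integer polynomials in exterior powers, and $\ch\psi^lU_{\mathbb C}=\sum_kl^k\ch_kU_{\mathbb C}$. By Vandermonde's determinant, each $\ch_k$, and hence each Pontryagin form, is a rational polynomial in the Chern character forms of the exterior powers of $U_{\mathbb C}$. So for any metric connection $\nabla$ on $U$ we have an identity of invariant polynomials
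\begin{equation}\label{theta}
\Ah(\nabla)=\Ah(\nabla^0)\wedge\bigl(1+N^{-1}\ch\Theta(\nabla,\nabla^0)\bigr).
\end{equation}
Here $N$ is a positive integer, and $\Theta$ is an integer combination of tensor products of exterior powers of $(U_{\mathbb C},\nabla)$ and $(U_{\mathbb C},\nabla^0)$. Both depend only on $n$.

It remains to remove the denominator. The form $q(t)=\ch\Theta(\nabla^0+t\bar\kappa,\nabla^0)$ on $\CC$ is a polynomial in $t$ of degree at most $n$, and $q(0)=0$ by (\ref{theta}). The map $(t_1,\dots,t_n)\mapsto(\sum_jt_j^k)_{k=1}^n$ has a nonzero Jacobian when the $t_j$ are distinct. So the additive group generated by the points $(t,t^2,\dots,t^n)$ contains an open set and is all of $\mathbb R^n$. Choose finitely many signs $\sigma_l$ and real numbers $t_l$ with $\sum_l\sigma_lt_l^k=1/N$ for $k=1,\dots,n$. Then $N^{-1}q(1)=\sum_l\sigma_lq(t_l)$.

Insert this and (\ref{theta}) into (\ref{cyl1}). The result is a signed sum of integrals of the form (\ref{cyl2}), one for $\DD^\pm$ and one for each tensor twist that occurs. Since $\tilde\eta$ is additive under direct sums and odd under $B\mapsto-B$, the first claim follows.

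For the explicit form, let $\mathcal R_t=\mathcal R_0+t\,d^\nabla\bar\kappa+t^2\bar\kappa^2$ be the curvature of $\nabla^0+t\bar\kappa$. Off-diagonal matrices are traceless and $\tr\bar\kappa^4=0$, so
\begin{equation}\label{p1}
\tr\mathcal R_t^2-\tr\mathcal R_0^2=t^2\,d\tr(\bar\kappa\wedge d^\nabla\bar\kappa).
\end{equation}
Thus the change of $p_1$ is proportional to $t^2$. In degrees $\le6$ we have $\Ah=1-p_1/24$ and $\ch U_{\mathbb C}=n+p_1$. Hence
\[
\Ah(\nabla^0+\bar\kappa)=\Ah(\nabla^0)\wedge\bigl(1+\ch(U_{\mathbb C},\nabla^0)-\ch(U_{\mathbb C},\nabla^0+\bar\kappa/\sqrt{24})\bigr),
\]
which gives (\ref{six}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Now $\kappa^+=\kappa^-=\kappa$. By (\ref{cyl1}) and (\ref{cyl2}), the two sides of (\ref{old}) differ by $\int_\CC\omega\wedge\ch(\bar\FF)$, where $\omega=\Ah(\nabla^0+\kappa)-\Ah(\nabla^0)$ is a closed form on $\Sigma$. The coefficient of $p_j$ in the $j$-th $\Ah$-polynomial is a nonzero multiple of the Bernoulli number $B_{2j}$. By induction on $j$, $\omega=0$ is equivalent to (\ref{pont}). This proves sufficiency.

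Conversely, suppose (\ref{old}) holds for all jumps $\ii\lambda\alpha$, with $\lambda\in\mathbb R$ and $\alpha$ a real one-form on $\Sigma$. For such a jump $\bar\FF=\FF^-+\ii\lambda(du\wedge\alpha+u\,d\alpha)$. Put $\Xi=\omega\wedge\ch(\FF^-)$. The coefficient of $\lambda^{k+1}$ in the difference is a nonzero multiple of $\int_\Sigma\Xi\wedge\alpha\wedge(d\alpha)^k$, so these integrals vanish for all $k\ge0$. Since $\Xi$ is closed, the multilinear form
\[
\int_\Sigma\Xi\wedge\alpha_0\wedge d\alpha_1\wedge\dots\wedge d\alpha_k
\]
is symmetric, and by polarization it is zero. As $\alpha_0$ is arbitrary and the $d\alpha_l$ take arbitrary values at a given point, the component of $\Xi$ of degree $n-2-2k$ vanishes. Hence $\Xi=0$. The form $\ch(\FF^-)$ has a nonzero term of degree $0$ and is therefore invertible, so $\omega=0$.

For $n=6$ and $n=8$ only $p_1$ can be nonzero on $\Sigma$. Since $\tr(\kappa\wedge d^\nabla\kappa)=-2K_A\wedge d^\nabla K_A$, equation (\ref{p1}) gives the stated condition.

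Finally, let $n\ge6$ and let $\Sigma$ be a flat coordinate torus in the $n$-torus. Any symmetric tensor $K$ is the extrinsic curvature of a metric that equals $ds^2+(\delta_{ab}-2sK_{ab})dx^adx^b$ near $\Sigma$. Take $K_{12}=K_{21}=\sin x^4$, $K_{13}=K_{31}=\sin x^5$, and all other components zero. Then
\[
dK_A\wedge dK_A=2\cos x^4\cos x^5\,dx^4\wedge dx^2\wedge dx^5\wedge dx^3\ne0 ,
\]
so (\ref{pont}) fails for $j=1$.
\end{proof}

Condition (\ref{pont}) is much weaker than $K=0$. It holds, for example, for umbilic walls and for all walls in locally conformally flat manifolds, where the transgression forms are known to vanish \cite{Moroianu}.

\section{An axial vector field}\label{sec:axial}
Let $\DD_0$ be the Dirac operator of a flat torus $\Sigma$, and take $\DD(s)=\DD_0+\phi(s)$ with a real function $\phi$. This is the coupling to the axial vector field $\phi\,ds$. On an eigenspace of $\DD_0$ with eigenvalue $\lambda$ we have $D=\partial_s+w$, where $w=\lambda+\phi$. The diagonal kernel of $e^{-tL_1}D^*$ is obtained by applying $\frac12\partial_s+w$ to that of $e^{-tL_1}$, with $L_1=-\partial_s^2+w^2-\dot\phi$. The one-dimensional heat expansion gives
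\[
\frac{e^{-tw^2}}{\sqrt{4\pi t}}\Bigl[w+\Bigl(\frac t2-\frac{t^2w^2}3\Bigr)\ddot\phi-\Bigl(\frac{5t^2}6-\frac{t^3w^2}3\Bigr)w\dot\phi^2+\dots\Bigr].
\]
The omitted terms have at least four derivatives. Terms with an odd number of derivatives are absent, because reflection in $s$ exchanges $D$ and $D^*$ and the kernel is real. A Mellin transform yields
\[
J(z)\sim\sgn(w)\,|w|^{-z}\Bigl[1-\frac{z(1+z)\ddot\phi}{12w^3}+\frac{z(1+z)(3+z)\dot\phi^2}{24w^4}+\dots\Bigr],
\]
and therefore
\begin{equation}\label{Wax}
\WW=\DD+\tfrac1{12}\ddot\phi\,\DD^{-2}-\tfrac18\dot\phi^2\,\DD^{-3}\quad\bmod\Psi^{-4}.
\end{equation}
For $n=4$ we have $\res|\DD_0|^{-3}=\mathrm{vol}(\Sigma)/\pi^2$, and Proposition \ref{key} gives
\begin{equation}\label{pax}
p(s)=\frac{\mathrm{vol}(\Sigma)}{2\pi^2}\,\partial_s\Bigl(\frac{\phi^3}3+\frac{\ddot\phi}{12}\Bigr).
\end{equation}
As a check, the Laplace type operators $L_{1,2}$ share a connection and have endomorphisms $\mathcal E_{1,2}=2\phi^2\pm\dot\phi$. The standard terms $(4\pi)^{-2}\tr(\frac12\mathcal E^2+\frac16\ddot{\mathcal E})$ of the heat coefficient $a_4$ reproduce (\ref{pax}).

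This example shows why we leave the class of differential operators. Take $\MM=(\mathbb R/2\pi\mathbb Z)\times T^3$, the wall at $s=0$, and $T=1$. Let $\phi$ be smooth on $[0,2\pi]$, with $\phi=\dot\phi=0$ at both ends. The index is zero, since $D$ is a bounded perturbation of the flat operator. By (\ref{pax}),
\[
\int_{\MM\setminus\Sigma}P=\frac{\mathrm{vol}(\Sigma)}{24\pi^2}\bigl(\ddot\phi(2\pi)-\ddot\phi(0)\bigr),
\]
which can be any real number. So (\ref{old}) fails already for $n=4$ and a flat, totally geodesic wall. More generally, consider any first order differential wall operator whose coefficients are polynomials of the correct mass dimension in the local fields. It cannot contain $\ddot\phi$, which has dimension three. It is therefore the same on both sides, and it cannot satisfy the index formula.

The expansion (\ref{Wax}) is also forced. Consider rules of the form $\DD+\sum_{k\ge0}c_k\DD^{-k}$, where the $c_k$ are polynomials in $\dot\phi,\ddot\phi,\dots$ without constant term and do not depend on $n$. The computation above shows that $\WW$ is of this form. Suppose another such rule $\WW'$ satisfies (\ref{new}) on all flat tori, and write $\log(\WW/\WW')\sim\sum_{k\ge k_0}e_k\DD^{-k}$ with $k_0\ge1$ and $e_{k_0}\neq0$. Taking $\phi$ constant on one side of the wall gives
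\[
0=\tilde\eta(\WW,\WW')=-\res\Bigl(\sgn\DD\sum_ke_k\DD^{-k}\Bigr).
\]
This residue is a nonzero multiple of the coefficient of $\lambda^{1-n}$ in $\sum_ke_k(\lambda+\phi)^{-k}$. For $n-1\ge k_0$ that coefficient is a polynomial in $\phi$ whose leading coefficient is a nonzero multiple of $e_{k_0}$. This is a contradiction, so $\WW'\equiv\WW$.

\section{Discussion}\label{sec:disc}
Theorem \ref{main} shows that the balance between the chiral anomaly in the bulk and the parity anomaly on the wall is exact for all Dirac type operators, provided the wall operator is taken from the propagator. The only hypothesis left is ellipticity of the matching condition.

A relative spectral asymmetry is a single number, so many pairs of operators share it, and a known correction term can always be hidden in an artificial potential. The definition (\ref{J})--(\ref{W}) needs no knowledge of the correction and does not refer to the dimension. We have proved that it is the unique rule of this kind only for the commuting families of section \ref{sec:axial}. We do not claim uniqueness in general, nor for the operators of Theorem \ref{diff}.

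Walls that intersect are not covered here. Neither are first order elliptic operators whose tangential symbol is not hermitian, since the normal form (\ref{normal}) and the product formula (\ref{APS}) are then unavailable.

\end{document}
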